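\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\PSL}{\mathrm{PSL}_{2}(\mathbb{C})}
\newcommand{\Op}{\mathcal{O}\mathfrak{p}_{\Sigma}}
\newcommand{\Flat}{\mathcal{F}^{\star}_{\Sigma}}
\newcommand{\Teich}{\mathcal{T}_{\Sigma}}
\newcommand{\Hol}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[The holonomy map of opers]{A short proof that the holonomy map of opers is an immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

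\begin{document}

\begin{abstract}
In this paper, we give a short proof of Sanders' theorem that the holonomy map on the moduli space of marked $\G$-opers is a holomorphic immersion, for every complex simple Lie group $\G$ of adjoint type. We write an oper as an ordinary differential equation on a quasi-disc and differentiate the relation defining its monodromy. If the monodromy is stationary, one scalar component of the result shows that the Riemann surface is stationary, and a comparison of lowest order terms shows that the equation is stationary as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus at least two, with fundamental group $\pi$. A complex projective structure on $\Sigma$ has a holonomy homomorphism $\pi\to\PSL$, defined up to conjugation. By the work of Hejhal \cite{HEJ75}, Earle \cite{EAR81} and Hubbard \cite{HUB81}, the holonomy provides local holomorphic coordinates on the space of marked projective structures.

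When $\PSL$ is replaced by a complex simple Lie group $\G$ of adjoint type, the role of projective structures is played by the $\G$-opers of Beilinson-Drinfeld \cite{BD91}, \cite{BD05}. On a fixed compact Riemann surface, an oper is determined by its holonomy; see \cite{WEN16}, \cite{WAK23}, and \cite[Theorem 3.8]{LEM26} for a recent concise proof.

Sanders \cite{SAN18} allowed the Riemann surface to vary over the Teichm\"uller space $\Teich$. Write $\Op(\G)$ for the moduli space of $\Sigma$-marked $\G$-opers, and $\Flat(\G)$ for the complex manifold of irreducible flat $\G$-bundles on $\Sigma$ with trivial automorphism group. The main theorem of that paper \cite[Theorems 1.3 and 6.3]{SAN18}, on which its pre-symplectic results are built, is the following.

\begin{theorem}[Sanders]\label{main intro}
Let $\G$ be a complex simple Lie group of adjoint type. Taking holonomy defines a holomorphic immersion
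\[
\Hol:\Op(\G)\to\Flat(\G),
\]
which commutes with extension of structure group along the principal homomorphism $\iota:\PSL\to\G$.
\end{theorem}

The original proof builds $\Op(\G)$ from Kuranishi families and identifies its tangent spaces with the hyper-cohomology of a complex involving an Atiyah bundle. That complex is embedded in a de Rham complex, the cokernel is computed, and a vanishing theorem for the cokernel is proved by induction in a Dolbeault model based on the hyperbolic metric. Biswas-Dumitrescu-Heller-Pauly \cite{BDHP22} adapted this method to parabolic $\mathrm{SL}_{r}(\C)$-opers.

The purpose of this paper is to replace all of this by a direct calculation. In a quasi-Fuchsian coordinate $z$, an oper is a differential equation, and its holonomy $\rho$ is read off from a solution $\Phi$:
\[
\Phi'=\Phi\,(f+q),\qquad \Phi(\gamma z)\,j_{\gamma}(z)=\rho(\gamma)\,\Phi(z)\quad(\gamma\in\pi).
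\]
Here $\{f,x,e\}$ is a principal triple, $q$ takes values in the centralizer of $e$, and $j_{\gamma}$ is an explicit triangular $2\times 2$ matrix. Suppose that all of these vary with a parameter, with $\dot\rho=0$, and put $M=\Phi^{-1}\dot\Phi$. We differentiate the second equation and take the Killing pairing with $e$. This removes $q$ entirely, and leaves
\[
\dot\gamma=\gamma'\,\xi-\xi\circ\gamma,\qquad \xi=\langle e,M\rangle .
\]
Thus the Kodaira-Spencer cocycle is a coboundary, and the Riemann surface is stationary. After that, the lowest graded component of $M$ can have neither negative nor non-negative degree, so $M=0$ and $\dot q=0$.

No result of \cite{SAN18} is used. In particular, we also prove the two facts needed to state the theorem: that the fine moduli space $\Op(\G)$ exists (Theorem \ref{moduli}), and that $\Hol$ takes values in $\Flat(\G)$ (Proposition \ref{irreducible}).

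Several ingredients come from earlier work. The normal form $f+q$ is due to Drinfeld-Sokolov \cite{DS85}. Its global version on a Riemann surface, and the statement of Proposition \ref{irreducible}, are due to Beilinson-Drinfeld \cite{BD91}, \cite{BD05}. For $\G=\PSL$ one has $\xi=\dot D/D'$, where $D$ is the developing map, and our calculation reduces to the classical variational argument; compare \cite{EAR81}. Variational equations adapted to a principal triple were used by Alley \cite{ALL19} for certain meromorphic opers on the sphere. Finally, like Sanders, we rely on the absence of holomorphic sections of negative powers of the canonical bundle. Our contribution is the observation that pairing with $e$ makes the rank one argument work for every $\G$.

\subsection{Conventions and content}

Throughout, $\G$ is complex simple of adjoint type. We regard it as a group of matrices by means of the adjoint representation. A prime denotes $\partial/\partial z$, and a dot denotes $\partial/\partial t$ at $t=0$ with $z$ held fixed. The canonical bundle of a Riemann surface is written $K$. Apart from basic Lie theory and linear differential equations, the results we quote are the four standard facts of Section \ref{facts}, none of which concerns opers.

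\subsection{Roadmap}

Section \ref{prelim} fixes notation and definitions. Section \ref{models} puts families of opers in normal form, which yields the moduli space. Section \ref{holonomy} proves Theorem \ref{main intro}.

\section{Preliminaries}\label{prelim}

\subsection{Lie theory preliminaries}

Fix Cartan and Borel subgroups $\mathrm{T}<\B<\G$, and let $\fg=\bigoplus_{k=-n}^{n}\fg_{k}$ be the grading by height. Thus $\fg_{0}$ is the Cartan subalgebra and $\fb=\bigoplus_{k\geq 0}\fg_{k}$. Let
\[
\mathcal{O}\subset\fg_{-1}\oplus\fb
\]
be the set of elements having a non-zero component in every negative simple root space. It is the preimage of the open $\B$-orbit in $(\fg_{-1}\oplus\fb)/\fb$.

Choose a principal triple \cite{KOS59}, that is, elements $f\in\fg_{-1}\cap\mathcal{O}$, $x\in\fg_{0}$ and $e\in\fg_{1}$ such that $\ad(x)=k$ on $\fg_{k}$ and $[e,f]=2x$. The principal homomorphism $\iota$ identifies $\PSL$ with a subgroup of $\G$, in such a way that
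\[
f=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
x=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
e=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
With this convention, the lower triangular matrices lie in $\B$.

A finite dimensional representation $W$ of $\PSL$ is graded by the eigenspaces $W_{k}$ of $x$, where $k\in\mathbb{Z}$. We write $w_{k}$ for the component of degree $k$ of $w\in W$. The classification of irreducible representations gives:
\begin{enumerate}
\item[(L1)] $W=fW\oplus\ker(e)$, and $W_{0}\neq 0$ whenever $W\neq 0$.
\item[(L2)] A non-zero vector of degree $k\geq 0$ killed by $f$, or of degree $k\leq 0$ killed by $e$, has $k=0$ and is fixed by $\PSL$.
\end{enumerate}
For $W=\fg$, the map $\ad(f)$ is also injective on $\fg_{0}$, since the simple roots span $\fg_{0}^{*}$. Hence the centralizer of $e$ in $\fg$ has the form $V=\bigoplus_{m\geq 1}V_{m}$, and for every $k\geq 0$,
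\begin{equation}\label{split}
\ad(f)\text{ is injective on }\fg_{k},\qquad \fg_{k-1}=[f,\fg_{k}]\oplus V_{k-1}.
\end{equation}

The Killing form $\kappa$ satisfies $\kappa(e,f)=2\kappa(x,x)>0$, and $\kappa(\fg_{k},\fg_{l})=0$ unless $k+l=0$. So it has a multiple $\langle\ ,\ \rangle$ with
\begin{equation}\label{pairing}
\langle e,f\rangle=1,\qquad \langle e,\fb\rangle=0.
\end{equation}

\subsection{Teichm\"uller space and flat bundles}\label{facts}

A $\Sigma$-marked Riemann surface is a complex structure on the oriented surface $\Sigma$, and isomorphisms are biholomorphisms isotopic to the identity. A family of these over a complex manifold $S$ is a proper holomorphic submersion onto $S$, with the structure of a smooth $\Sigma$-bundle with group $\mathrm{Diff}_{0}(\Sigma)$. We use the following facts.

\smallskip
\noindent\textbf{(F1) The universal curve} \cite{BER73}, \cite{AC09}. There are simply connected domains $\Omega_{\tau}\subset\C$, for $\tau\in\Teich$, such that $\{(\tau,z):z\in\Omega_{\tau}\}$ is open in $\Teich\times\C$. The group $\pi$ acts freely and properly discontinuously on this set by $(\tau,z)\mapsto(\tau,\gamma_{\tau}z)$, where $\gamma_{\tau}\in\PSL$ is holomorphic in $\tau$. The quotient is a family of $\Sigma$-marked Riemann surfaces $X_{\tau}=\Omega_{\tau}/\pi$, from which every family is pulled back by a unique morphism. We usually write $\gamma$ for $\gamma_{\tau}$.

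\smallskip
\noindent\textbf{(F2) The Kodaira-Spencer map} of this family is an isomorphism at every point \cite{AC09}. We use it in the following form. If $t\mapsto\tau(t)$ is a holomorphic disc in $\Teich$, and a holomorphic function $\xi$ on $\Omega_{\tau(0)}$ satisfies
\begin{equation}\label{coboundary}
\dot\gamma=\gamma'\,\xi-\xi\circ\gamma\qquad\text{for all }\gamma\in\pi,
\end{equation}
then $\dot\tau=0$. Indeed, \eqref{coboundary} says that $\partial_{t}-\xi\partial_{z}$ is $\pi$-invariant along $t=0$. It therefore defines a holomorphic lift of $\partial_{t}$ along $X_{\tau(0)}$, and the Kodaira-Spencer class is the obstruction to such a lift.

\smallskip
\noindent\textbf{(F3) Bundles of differentials.} For $k\geq 2$, the dimension of $H^{0}(X_{\tau},K^{k})$ is independent of $\tau$. By Grauert's theorem \cite[Chapter 10]{GR84}, these spaces form a holomorphic vector bundle over $\Teich$. A section of its pull-back by a holomorphic map $S\to\Teich$ is holomorphic exactly when the corresponding function of $(s,z)$ is holomorphic.

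\smallskip
\noindent\textbf{(F4) Flat bundles} \cite{GOL84}, \cite{SIK12}. A homomorphism $\pi\to\G$ is irreducible if its image lies in no proper parabolic subgroup. The irreducible homomorphisms with trivial centralizer form a smooth open subset $\Hom^{\star}(\pi,\G)$ of $\Hom(\pi,\G)$. Conjugation makes it a holomorphic principal $\G$-bundle over the complex manifold $\Flat(\G)=\Hom^{\star}(\pi,\G)/\G$.

\subsection{$\Sigma$-marked $\G$-opers}

Let $\omega$ be a holomorphic connection on a principal $\G$-bundle over a Riemann surface. Given a coordinate $z$ and a local holomorphic section $\sigma$, write $\sigma^{*}\omega=A\,dz$ and call $A$ the connection matrix of $\sigma$. For a holomorphic $\G$-valued function $b$, the connection matrix of $\sigma b$ is
\[
A^{b}:=b^{-1}Ab+b^{-1}b'.
\]

\begin{definition}
A $\Sigma$-marked $\G$-oper $(E_{\G},E_{\B},\omega,X)$ consists of a holomorphic principal $\G$-bundle $E_{\G}$ on a $\Sigma$-marked Riemann surface $X$, a holomorphic reduction $E_{\B}$ to $\B$, and a holomorphic connection $\omega$ on $E_{\G}$, such that the connection matrices of local sections of $E_{\B}$ take values in $\mathcal{O}$.
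\end{definition}

A family of opers over a complex manifold $S$ is defined in the same way, using holomorphic bundles on a family of $\Sigma$-marked Riemann surfaces and a holomorphic connection along the fibers. Its connection matrices are holomorphic in $(s,z)$.

A \emph{fine moduli space} is a complex manifold carrying a family from which every family is pulled back by a unique morphism. Its points are the isomorphism classes of opers, and it is unique up to a canonical biholomorphism. This property characterizes the complex manifold $\Op(\G)$ of Theorem \ref{main intro}.

\section{Explicit models and the moduli space}\label{models}

We start with the normal form of Drinfeld-Sokolov.

\begin{lemma}\label{normal form}
Let $U\subset\C$ be open and $A:U\to\mathcal{O}$ holomorphic. There is a unique holomorphic map $b:U\to\B$ such that $A^{b}=f+q$ with $q$ valued in $V$. If $A$ depends holomorphically on parameters, then so does $b$.
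\end{lemma}

\begin{proof}
A holomorphic map to $\B$ factors uniquely as $h\exp(y_{1})\cdots\exp(y_{n})$, with $h$ valued in $\mathrm{T}$ and $y_{k}$ in $\fg_{k}$. We apply the factors in turn. As $\G$ is adjoint, the simple roots identify $\mathrm{T}$ with a product of copies of $\C^{*}$, so exactly one $h$ makes the component of degree $-1$ equal to $f$. After this, $\exp(y_{k})$ leaves the components of degree less than $k-1$ unchanged, and adds $[f,y_{k}]$ in degree $k-1$. By \eqref{split}, exactly one $y_{k}$ puts that component in $V_{k-1}$. There is no condition in top degree, since $\fg_{n}=V_{n}$. Each step is holomorphic in all variables.
\end{proof}

Next we change the coordinate by a M\"obius transformation $\gamma$, represented by a matrix of determinant one with bottom row $(c,d)$. Put $u(z)=\exp(zf)$ and
\[
j_{\gamma}(z):=u(\gamma z)^{-1}\,\gamma\,u(z)=\begin{pmatrix}(cz+d)^{-1}&0\\ c&cz+d\end{pmatrix}\in\B .
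\]
The first expression gives $j_{\gamma\delta}(z)=j_{\gamma}(\delta z)j_{\delta}(z)$. Since $\gamma'=(cz+d)^{-2}$, the second shows that in any representation $W$ of $\PSL$,
\begin{equation}\label{triangular}
j_{\gamma}\cdot w\in(\gamma')^{-k}w+\bigoplus_{l>k}W_{l}\qquad\text{for } w\in W_{k},
\end{equation}
with $j_{\gamma}\cdot w=(\gamma')^{-k}w$ if $w$ is killed by $e$. For a $V$-valued function $q$, it follows that
\begin{equation}\label{change}
\big(\gamma'\,(f+q\circ\gamma)\big)^{j_{\gamma}}=f+\gamma^{*}q,\qquad
\gamma^{*}q:=\sum_{m}(\gamma')^{m+1}\,q_{m}\circ\gamma .
\end{equation}
Indeed, for $q=0$ this is the logarithmic derivative of $u(\gamma z)j_{\gamma}(z)=\gamma u(z)$, and the terms containing $q$ are given by the case of equality in \eqref{triangular}.

Let $\mathcal{B}_{\Sigma}(\G)$ be the set of pairs $(\tau,q)$, where $\tau\in\Teich$ and $q:\Omega_{\tau}\to V$ is holomorphic with $\gamma^{*}q=q$ for all $\gamma\in\pi$. By (F3), it is a holomorphic vector bundle over $\Teich$ with fibers $\bigoplus_{m}H^{0}(X_{\tau},K^{m+1})\otimes V_{m}$.

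Given $(\tau,q)$, equip $\Omega_{\tau}\times\G$ with the reduction $\Omega_{\tau}\times\B$ and the connection whose matrix in the unit section is $f+q$. By \eqref{change}, both are preserved by the action
\[
\gamma\cdot(z,g)=(\gamma z,\,j_{\gamma}(z)g)
\]
of $\pi$. The quotient is an oper on $X_{\tau}$, which we call the \emph{model} of $(\tau,q)$. The models form a holomorphic family over $\mathcal{B}_{\Sigma}(\G)$.

\begin{theorem}\label{moduli}
With this family, $\mathcal{B}_{\Sigma}(\G)$ is a fine moduli space of $\Sigma$-marked $\G$-opers.
\end{theorem}

\begin{proof}
Consider a family of opers over $S$. By (F1), its Riemann surfaces are identified with $X_{\tau(s)}$ in a unique way, for a holomorphic map $\tau:S\to\Teich$. Pull the family back to $\{(s,z):z\in\Omega_{\tau(s)}\}$. By Lemma \ref{normal form}, $E_{\B}$ locally has a unique holomorphic section with connection matrix of the form $f+q$. These sections glue to a global one, $\sigma$.

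By \eqref{change}, the section $z\mapsto\sigma(\gamma z)j_{\gamma}(z)$ has connection matrix $f+\gamma^{*}q$. Uniqueness gives
\[
\sigma(\gamma z)j_{\gamma}(z)=\sigma(z),\qquad \gamma^{*}q=q .
\]
So $(\tau,q)$ is a holomorphic map $S\to\mathcal{B}_{\Sigma}(\G)$, and $(z,g)\mapsto\sigma(z)g$ identifies the pulled back models with the given family. Any such identification must send the unit section to $\sigma$, so the map and the identification are unique.
\end{proof}

From now on we identify $\Op(\G)$ with $\mathcal{B}_{\Sigma}(\G)$.

\section{The holonomy map}\label{holonomy}

\subsection{The holonomy of a model}

Let $(\tau,q)\in\Op(\G)$. Since $\Omega_{\tau}$ is simply connected, the equation
\begin{equation}\label{ode}
\Phi'=\Phi\,(f+q)
\end{equation}
has a holomorphic solution $\Phi:\Omega_{\tau}\to\G$, unique up to left multiplication by a constant. By \eqref{change}, $\Phi(\gamma z)j_{\gamma}(z)$ is another solution. Hence
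\begin{equation}\label{monodromy}
\Phi(\gamma z)\,j_{\gamma}(z)=\rho(\gamma)\,\Phi(z)
\end{equation}
for a homomorphism $\rho:\pi\to\G$. The map $(z,g)\mapsto(z,\Phi(z)g)$ carries the model to the flat bundle $\Omega_{\tau}\times_{\rho}\G$, so $\rho$ is the holonomy.

Locally on $\Op(\G)$, we may impose $\Phi(z_{0})=1$ at a fixed point $z_{0}$. Solutions of a linear differential equation depend holomorphically on parameters, so $\Phi$ and $\rho$ are then holomorphic in $(\tau,q)$.

The only vanishing statement that we need is the following.

\begin{lemma}\label{lowest}
Let $W$ be a finite dimensional representation of $\PSL$ and $\chi:\pi\to\C^{*}$ a character. If a holomorphic map $w:\Omega_{\tau}\to W$ satisfies
\[
w(\gamma z)=\chi(\gamma)\,j_{\gamma}(z)\cdot w(z)\qquad\text{for all }\gamma\in\pi,
\]
then $w_{k}=0$ for all $k<0$.
\end{lemma}

\begin{proof}
Suppose $w\neq0$, and let $w_{k}$ be the lowest component which is not identically zero. By \eqref{triangular}, $(\gamma')^{k}\,w_{k}\circ\gamma=\chi(\gamma)w_{k}$. So the entries of $w_{k}$ are holomorphic sections of $K^{k}\otimes L$ for a flat line bundle $L$ on $X_{\tau}$. Since $\deg L=0$ and $\deg K>0$, we must have $k\geq 0$.
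\end{proof}

We first use it to recover the result of Beilinson-Drinfeld which places the holonomy in $\Flat(\G)$.

\begin{proposition}\label{irreducible}
The homomorphism $\rho$ has trivial centralizer and is irreducible.
\end{proposition}

\begin{proof}
Suppose that $g\in\G$ centralizes $\rho$. By \eqref{monodromy}, Lemma \ref{lowest} applies to $b=\Phi^{-1}g\Phi$, with $W=\End(\fg)$ and $\chi=1$. Thus $b(z)$ preserves $\fb$, which means that $b(z)\in\B$. As $\Phi b=g\Phi$ solves \eqref{ode}, we have $(f+q)^{b}=f+q$. Lemma \ref{normal form} gives $b=1$, so $g=1$.

Suppose next that $\rho(\pi)$ lies in a proper parabolic subgroup, with nilradical $\mathfrak{u}\subset\fg$ of dimension $r>0$. Let $W=\Lambda^{r}\fg$, and let $\nu$ span the line $\Lambda^{r}\mathfrak{u}$, on which $\pi$ acts by a character. Lemma \ref{lowest} applies to $w=\Phi^{-1}\cdot\nu$, so its lowest non-zero component $w_{k}$ has $k\geq 0$. In degree $k-1$, the equation $w'=-(f+q)\cdot w$ reads $f\cdot w_{k}=0$. Fix $z$ with $w_{k}(z)\neq 0$. By (L2), $k=0$ and $w_{0}(z)$ is fixed by $\PSL$. Moreover,
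\[
w_{0}(z)=\lim_{s\to+\infty}\exp(-sx)\Phi(z)^{-1}\cdot\nu ,
\]
so $w_{0}(z)$ represents a subspace $\mathfrak{v}\subset\fg$ which is a limit of conjugates of $\mathfrak{u}$ in the Grassmannian. Hence $\mathfrak{v}$ consists of nilpotent elements. But $\mathfrak{v}$ is $\PSL$-invariant, so by (L1) it contains a non-zero element of the Cartan subalgebra $\fg_{0}$. This is a contradiction.
\end{proof}

\subsection{The immersion theorem}

We can now prove Theorem \ref{main intro}.

\begin{theorem}\label{main}
The map $\Hol:\Op(\G)\to\Flat(\G)$ is a holomorphic immersion. It fits into a commutative square of holomorphic maps
\[
\begin{tikzcd}
\Op(\PSL)\arrow{r}{\Hol}\arrow{d}{\iota} & \Flat(\PSL)\arrow[dashed]{d}{\iota}\\
\Op(\G)\arrow{r}{\Hol} & \Flat(\G),
\end{tikzcd}
\]
where the dashed arrow $[\rho]\mapsto[\iota\circ\rho]$ is defined on the open set where $\iota\circ\rho\in\Hom^{\star}(\pi,\G)$. This set contains the image of the top arrow.
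\end{theorem}

\noindent\textbf{Remark:} The domain of the dashed arrow is left implicit in \cite{SAN18}. It need not be all of $\Flat(\PSL)$: a homomorphism onto the icosahedral group becomes reducible in $\mathrm{PSL}_{N}(\C)$ for large $N$.

\begin{proof}
By Proposition \ref{irreducible} and the holomorphic dependence of $\rho$ on $(\tau,q)$, the map $\Hol$ is well defined and holomorphic. The left arrow of the square is the inclusion of the sub-bundle on which $q$ takes values in $\C e$. For such $q$ we may solve \eqref{ode} inside $\PSL$, so the square commutes by \eqref{monodromy}. The assertions about the dashed arrow follow from (F4) and Proposition \ref{irreducible}.

It remains to show that $d\Hol$ is injective. Let $v$ lie in its kernel. Choose a holomorphic disc $t\mapsto(\tau(t),q_{t})$ tangent to $v$, and solutions $\Phi_{t}$ of \eqref{ode} which are holomorphic in $t$, with holonomies $\rho_{t}$. By (F4), $\dot\rho$ is tangent to the conjugacy class of $\rho_{0}$. After replacing $\Phi_{t}$ by $\exp(tY)\Phi_{t}$ for a suitable $Y\in\fg$, we may assume that $\dot\rho=0$. Define the holomorphic map
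\[
M:=\Phi^{-1}\dot\Phi:\ \Omega_{\tau(0)}\to\fg .
\]
Differentiating \eqref{ode} and \eqref{monodromy} in $t$, and writing $j=j_{\gamma}$, we obtain
\begin{align}
\dot q&=M'+[f+q,M],\label{var ode}\\
M&=j^{-1}\big(M\circ\gamma+\dot\gamma\,(f+q\circ\gamma)\big)j+j^{-1}\partial_{t}j.\label{var monodromy}
\end{align}

\smallskip
\noindent\emph{Step 1: the Riemann surface is stationary.} Put $\xi=\langle e,M\rangle$ and pair \eqref{var monodromy} with $e$. The pairing is invariant, $jej^{-1}=e/\gamma'$, and both $q$ and $j^{-1}\partial_{t}j$ take values in $\fb$. So \eqref{pairing} gives
\[
\xi=\frac{\xi\circ\gamma+\dot\gamma}{\gamma'} .
\]
This is \eqref{coboundary}, and therefore $\dot\tau=0$.

\smallskip
\noindent\emph{Step 2: the equation is stationary.} Both $\gamma$ and $j$ depend on $t$ only through $\tau(t)$, so their $t$-derivatives vanish at $t=0$. Equation \eqref{var monodromy} becomes $M\circ\gamma=jMj^{-1}$. Suppose that $M\neq 0$, with lowest non-zero component $M_{k}$. By Lemma \ref{lowest}, $k\geq 0$. In degree $k-1$, equation \eqref{var ode} reads
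\[
[f,M_{k}]=\dot q_{k-1}\in V_{k-1},
\]
so $M_{k}=0$ by \eqref{split}, a contradiction. Hence $M=0$, and $\dot q=0$ by \eqref{var ode}.

\smallskip
By Step 1, $v$ is tangent to a fiber of the vector bundle $\mathcal{B}_{\Sigma}(\G)\to\Teich$. As an element of that fiber it equals $\dot q$, which vanishes by Step 2. Thus $v=0$.
\end{proof}

\end{document}
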